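\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{hypothesis}[fact]{Hypothesis}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{claim}[fact]{Claim}
\newtheorem{conjecture}[fact]{Conjecture}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}

\title{Periodic groups saturated with groups of a fixed Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

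\begin{document}
\maketitle

\section*{Introduction}

A group is \emph{saturated} with a class $\mathfrak X$ of groups if each of its finite subgroups is contained in a subgroup belonging to $\mathfrak X$. Shlepkin's Problem 14.101 in the Kourovka Notebook \cite{KN} asks whether a periodic group saturated with finite simple groups of Lie type, of bounded rank, is itself a simple group of Lie type. For locally finite groups this follows from the classification of the simple periodic linear groups, due to Belyaev, Borovik, Hartley--Shute and Thomas. So the question is of Burnside type: must such a group be locally finite?

The problem has mostly been attacked one Lie type at a time. In odd characteristic the answer is positive for the groups of rank one \cite{RF,Sh18}, for $\PSL_3$ \cite{LS}, for $G_2$ and ${}^3D_4$ \cite{ZLM,LM3}, and for $\PSp_4$ and the other orthogonal groups of odd dimension \cite{LM4,LMB}. Among the linear groups, progress stops at degree three. The theorem of Guo, Lytkina and Mazurov on $\PSL_4$ \cite{GLM} already assumes that centralizers of involutions are locally finite.

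Here we solve the problem for a fixed type, in odd characteristic, for the linear, unitary and symplectic groups of all large degrees and for the large exceptional groups. The \emph{root system} of a group of Lie type will mean that of the ambient algebraic group.

\begin{maintheorem}
Let $\Phi$ be one of the root systems
\[ A_{n-1}\ (n\ge5,\ n\ne6,8),\qquad C_\ell\ (\ell\ge5),\qquad F_4,\quad E_6,\quad E_7,\quad E_8. \]
Let $G$ be a periodic group saturated with finite simple groups of Lie type, twisted or not, with root system $\Phi$, over fields of odd order. Then $G$ is a simple group of Lie type with root system $\Phi$ over a locally finite field.
\end{maintheorem}

Nothing is assumed about centralizers, and the characteristic may vary from one finite subgroup to another. We know of no earlier unconditional result, over arbitrary fields of odd order, for any of these root systems. The theorem is not a full solution of Problem 14.101: we do not treat characteristic two, the even dimensional orthogonal groups, a few small degrees, or mixtures of different root systems.

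Our use of involutions resembles the argument by which Borovik and Burdges \cite{BB} remove involutions from definably linear groups of finite Morley rank. They locate the product of two involutions in a torus, deduce that the involutions obey the axioms of a classical geometry, and finish with Bachmann's recognition theorem. In a periodic group dihedral subgroups are finite. So saturation places any two involutions, together with any finite subgroup they normalize, inside a group of Lie type.

We use this twice. First, it shows that the reflections acting on a would-be torus of $G$ satisfy the relations of a Weyl group. A recognition argument then shows that this torus is not a Burnside-like group. Second, it links any two maximal locally finite subgroups of the right type through a third, and we push such links upwards until they become impossible.

\begin{maincorollary}
Let $n\ge9$. A periodic group saturated with the groups $\PSL_n(q)$, $q$ odd, is isomorphic to $\PSL_n(Q)$ for some locally finite field $Q$. The same holds for $\PSU_n$ and, when $n$ is even, for $\PSp_n$.
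\end{maincorollary}

Section 1 contains the geometry of involutions, and Section 2 collects what we need about finite groups of Lie type. In Section 3 we control the normalizer of a torus in $G$. The theorem is proved in Section 4.

\section{Involutions in periodic groups}

We use freely that periodic solvable groups are locally finite, and that local finiteness is preserved by extensions.

\begin{fact}[Shunkov \cite{Shu}]\label{shunkov}
A periodic group containing an involution with finite centralizer is locally finite.
\end{fact}

The following form of Sylow's theorem is well known.

\begin{lemma}\label{sylow}
Let $S$ be maximal among the finite $2$-subgroups of a periodic group $G$. Then every finite $2$-subgroup of $G$ is conjugate to a subgroup of $S$.
\end{lemma}

\begin{proof}
Choose a counterexample $D$ with $D_0:=D\cap S$ of maximal order. Then $D_0$ is proper in both $D$ and $S$. Take involutions $a\in N_S(D_0)/D_0$ and $b\in N_D(D_0)/D_0$. For some $x\in N_G(D_0)$, the group $\gen{a,b^x}$ is a finite $2$-group. Its preimage $R$ meets $S$ in more than $D_0$, so $R^g\le S$ for some $g$. Now $|D^{xg}\cap S|>|D_0|$, a contradiction.
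\end{proof}

One step in the next lemma resembles the construction of the common point of two lines in \cite{BB}.

\begin{lemma}\label{perp}
Let a four-group $\gen{s,t}$ act on a periodic group $Y$ without involutions. Suppose that no nontrivial element of $Y$ is inverted by both $s$ and $t$. Then $s$ and $[Y,s]$ centralize $[Y,t]$.
\end{lemma}

\begin{proof}
We work in the semidirect product. Let $x\in Y$. The element $t^xs$ has order $2m$ with $m$ odd. The involution $k:=(t^xs)^m$ lies in $tsY$ and commutes with $t^x$ and $s$. The element $y:=(t^xs)^2\in Y$ is inverted by $s$ and centralized by $k$.

The product of $k$ and $ts$ lies in $C_Y(s)$, so has odd order. Hence $k^c=ts$ for some $c\in C_Y(s)$. Now $y^c$ is inverted by $s$ and centralized by $ts$, so $y=1$.

Thus every $Y$-conjugate of $t$ commutes with every $Y$-conjugate of $s$. As $[Y,t]$ is generated by the elements $t^xt$, and $[Y,s]$ by the elements $s^xs$, we are done.
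\end{proof}

We now give our recognition argument. In type $A$, the configuration is the one underlying the characterization of wreath products by Zara and Hall \cite{Hall}.

\begin{proposition}\label{weyl}
Let a Weyl group $W$ of type $A_{n-1}$, $n\ge4$, or $E_6$ act on a periodic group $Y$ without involutions. Suppose that
\begin{enumerate}
\item reflections in orthogonal roots invert no common nontrivial element;
\item $C_Y(W)=1$.
\end{enumerate}
Then $[Y,W]$ is metabelian.
\end{proposition}

\begin{proof}
The group $[Y,W]$ is the product of the normal subgroups $Y_\alpha:=[Y,s_\alpha]$ of $Y$. If $\gamma\perp\alpha$, then $s_\gamma$ and $Y_\gamma$ centralize $Y_\alpha$, by Lemma \ref{perp}. If $\alpha=\beta+\gamma$, then $s_\alpha\in\gen{s_\beta,s_\gamma}$ and so $Y_\alpha\le Y_\beta Y_\gamma$. It is therefore enough to show that the groups $[Y_\alpha,Y_\beta]$, for $\alpha\ne\pm\beta$ not orthogonal, generate an abelian group.

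Such a commutator lies in $Y_\alpha\cap Y_\beta$. So it is centralized by each reflection whose root is orthogonal to $\alpha$ or to $\beta$. In type $E_6$ these reflections generate $W$, and the commutator is trivial by (2).

In type $A_{n-1}$, write $Y_{ij}$ for $[Y,(ij)]$. Then $X_1:=[Y_{12},Y_{13}]$ is centralized by the stabilizer of $1$ in $W=S_n$. So $X_1=[Y_{1j},Y_{1k}]$ whenever $1,j,k$ are distinct. Each $x\in X_1$ has a well defined image $x_i\in X_i$ under the permutations taking $1$ to $i$.

For distinct $i,j,k,l$ we have $X_i\le Y_{ik}$ and $X_j\le Y_{jl}$, so $X_i$ and $X_j$ commute. Hence $x_1\cdots x_n$ is fixed by $W$, and is trivial. Thus $x\in X_2\cdots X_n$, which centralizes $X_1$. So $X_1\cdots X_n$ is abelian.
\end{proof}

\section{Standard tori}\label{sec:tori}

From now on $\Phi$ is as in the Theorem, with rank $\ell$ and Weyl group $W$. We say that $\Phi$ is of the \emph{first kind} if it is $A_{n-1}$ or $E_6$, and of the \emph{second kind} otherwise. The second kind is the case $-1\in W$. Our general reference is \cite{GLS}.

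Let $q$ be a power of an odd prime $p$. Let $\bK$ be the adjoint Chevalley group of type $\Phi$ over $\overline{\mathbb F}_p$, with its diagonal torus $\bT$. For $\eps=\pm1$, define a Frobenius map $\sigma$ by
\[ x_\alpha(u)\mapsto x_\alpha(u^q)\quad(\eps=1),\qquad x_\alpha(u)\mapsto x_{-\alpha}(-u^q)\quad(\eps=-1), \]
and let $K:=O^{p'}(\bK^\sigma)$. For the first kind, the two signs give the untwisted and the twisted simple group. For the second kind they give the same group, and we always take $\eps\equiv q\pmod 4$.

The map $\sigma$ acts on $\bT$ by $t\mapsto t^{\eps q}$, and $\bK^\sigma=\bT^\sigma K$. By Lang's theorem, any maximal torus on which $\sigma$ acts in this way is $K$-conjugate to $\bT$.

Each root subgroup $\bK_\alpha:=\gen{x_{\pm\alpha}(u)}$ is isomorphic to $\SL_2$, so each coroot $\alpha^\vee$ is injective. We let
\[ J_\alpha:=\bK_\alpha^\sigma\cong\SL_2(q),\qquad z_\alpha:=\alpha^\vee(-1),\qquad n_\alpha:=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)\in J_\alpha. \]
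The group $H:=K\cap\bT$ is generated by the elements $\alpha^\vee(\lambda)$ with $\lambda^{q-\eps}=1$. The group $N_0:=\gen{n_\alpha : \alpha\in\Phi}$ covers $W$, and meets $\bT$ in $\gen{z_\alpha:\alpha\in\Phi}$. We let $N:=HN_0$. For $t\in\bT$ we have $[t,n_\alpha]=\alpha^\vee(\alpha(t))^{-1}$.

Write $\bT[m]$ for the $m$-torsion of $\bT$, and $V:=\bT[2]$. We define
\[ P:=\gen{z_\alpha:\alpha\in\Phi}\quad\text{(first kind)},\qquad P:=V\quad\text{(second kind)}, \]
and call the $K$-conjugates of $P$ the \emph{standard} subgroups of $K$. No root is trivial on $P$. So $C_\bK(P)^\circ=\bT$ and $N_K(P)=N$.

For the second kind we also fix an element $\theta\in N$ inverting $\bT$, and let $A:=K\cap\bT[4]$.

\begin{fact}[\cite{CS,Gr}]\label{rank}
For the first kind, each elementary abelian $2$-subgroup of $\bK$ of order at least $|P|$ lies in a torus. For the second kind, each one of rank $\ell+1$ is conjugate to $P\gen\theta$.
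\end{fact}

In the classical types, the maximal elementary abelian subgroups arise from tensor products of a diagonal group and an extraspecial group; see also \cite[\S2]{Yu}. Comparing ranks gives the statement, and this is where the degrees $4$, $6$ and $8$ are lost.

\subsection*{The first kind}
In type $A_{n-1}$, $V$ is the space of subsets of $\{1,\dots,n\}$ modulo complementation, and $P$ is the image of the even subsets. So $P=V$ unless $n$ is even, when $P$ is a hyperplane. In type $E_6$, $P=V$ is the natural module for $W\cong O_6^-(2)$. The following can be read off from these descriptions.

\begin{enumerate}
\item[(a)] $W$ acts faithfully on $P$ and fixes no nontrivial element of it. If $P\ne V$, then $P$ is the only $W$-invariant hyperplane of $V$.
\item[(b)] The elements of $W$ acting as transvections on $P$, or on $V$, are exactly the reflections. On $V$, the reflection $s_\alpha$ has center $z_\alpha$ and axis $V_\alpha:=V\cap\ker\alpha$, and distinct reflections have distinct axes.
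\end{enumerate}

Hence a subgroup of index at most two in $V$ has centralizer $\bT$ in $\bK$, except that $V_\alpha$ has centralizer $\bT\bK_\alpha$. These centralizers are connected. So Fact \ref{rank} and Lang's theorem give the following.

\begin{enumerate}
\item[(c)] Each elementary abelian $2$-subgroup of $K$ of order at least $|P|$ is $K$-conjugate to a subgroup of index at most two in $V$.
\end{enumerate}

\subsection*{The second kind}
An element of $W$ which is trivial on $V$ splits the cocharacter lattice into the orthogonal sum of its $\pm1$-eigenlattices. Our lattices are indecomposable, so the element is $\pm1$. This gives the first of the following standard properties.

\begin{enumerate}
\item[(d)] $C_\bK(P)=\bT\gen\theta$. The coset $\bT\theta$ consists of conjugates of the Chevalley involution, which has trace $-\ell$ on the Lie algebra. The group $P\gen\theta$ is its own centralizer in $\bK$.
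\item[(e)] Let $m_0:=2^\ell$ for $F_4$ and $E_8$, and $m_0:=2^{\ell-1}$ for $C_\ell$ and $E_7$. Then $A$ contains $P$, has index at most two in $\bT[4]$, and has at least $m_0$ squares. Each conjugacy class of $\bK$ other than that of $\theta$ meets $P\gen\theta$ in fewer than $m_0$ elements.
\item[(f)] An involution of $W$ which is not a reflection negates two roots $\beta,\gamma$ with $z_\beta\ne z_\gamma$.
\end{enumerate}

For (e), the involutions of $V$ fall into classes of sizes $63$, $36$ and $28$ in type $E_7$. In type $C_\ell$, only $2^{\ell-1}-1$ of them are not conjugate to $\theta$, namely those which lift to involutions of $\Sp_{2\ell}$.

For (f), take two orthogonal roots in types $E_7$ and $E_8$, and a long and a short root in type $F_4$. In type $C_\ell$, take two roots with disjoint supports and use $\ell\ge5$.

\subsection*{Generation}

\begin{lemma}\label{generation}
Let $N\le M\le K$, and suppose that $M\cap J_\alpha\not\le N$ for every root $\alpha$. Then $M=K$.
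\end{lemma}

\begin{proof}
We use the lists of maximal subgroups in \cite{BHR,KL,LSS}. We first show that $J_\alpha\le M$.

Suppose that $\alpha$ is not a long root of $C_\ell$. Then $\alpha$ lies in a closed subsystem of type $A_2$. So $H\gen{n_\alpha}$ induces on $J_\alpha$ a dihedral subgroup of $\PGL_2(q)$ of order $2(q-\eps)$. This subgroup is maximal unless $\eps=1$ and $q\le5$. When it is maximal, the $H$-invariant group $M\cap J_\alpha$ must be $J_\alpha$. In the two remaining cases, $N$ meets the subgroup $\SL_3(q)$ of our subsystem in a maximal subgroup, $S_4$ or $4^2{:}S_3$. So $M$ contains this $\SL_3(q)$.

Now let $\alpha$ be a long root of $C_\ell$. If $q=3$, then $N\cap J_\alpha\cong Q_8$ is maximal in $J_\alpha$. If $q\ge5$, consider the subgroup $\Sp_4(q)$ of a subsystem $C_2$ containing $\alpha$. Inside it, $N$ and a short root subgroup $J_\beta$ generate a group properly containing the maximal subgroup $\GL_2(q).2$ or $\GU_2(q).2$. So again $J_\alpha\le M$.

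It remains to recall why the $J_\alpha$ generate $K$. This is clear when $\eps=1$. When $\eps=-1$, argue by induction on the rank, in the simply connected groups of types $A$, $C$, $E$, $F$ of all ranks. For $A_\ell$, $C_\ell$, $E_6$, $E_7$, $E_8$, $F_4$, take a subsystem $\Psi$ of type
\[ A_{\ell-1},\quad A_1+C_{\ell-1},\quad A_1+A_5,\quad E_6,\quad A_1+E_7,\quad A_1+C_3 \]
respectively. The $J_\alpha$ generate a group containing $N$ and, by induction, the subsystem subgroup $K_\Psi$. So it contains the normalizer of $K_\Psi$, which is a maximal subgroup. This normalizer does not contain every $J_\alpha$.
\end{proof}

\begin{lemma}\label{turn}
For each root $\alpha$ there is $k_\alpha\in J_\alpha\setminus N$ with $P^{k_\alpha}\le N$. For the second kind we may arrange that $P^{k_\alpha}=V_\alpha\gen{n_\alpha c}$, where $V_\alpha:=V\cap\ker\alpha$ and $c\in A\cap\ker\alpha$.
\end{lemma}

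\begin{proof}
Choose $v\in P$ with $\alpha(v)=-1$. Then $P=(P\cap\ker\alpha)\gen v$, and the first factor centralizes $J_\alpha$. The image of $v$ in $\PGL_2(q)$ has a dihedral centralizer, which contains a $\PSL_2(q)$-conjugate of this image outside the torus. So $v^k\in N\setminus H$ for some $k\in J_\alpha$, as required.

For the second kind, let $h:=\alpha^\vee(\sqrt{-1})$ and $c:=h^{-1}v$. All elements of order four in $J_\alpha$ are conjugate, so we may choose $k_\alpha$ with $h^{k_\alpha}=n_\alpha$.
\end{proof}

\section{Normalizers of standard subgroups}

\begin{hypothesis}\label{hyp}
Let $G$ be a periodic group. Let $\cK$ be the set of its subgroups which are finite simple groups of Lie type with root system $\Phi$, in odd characteristic. Assume that every finite subgroup of $G$ lies in a member of $\cK$.
\end{hypothesis}

We identify each member of $\cK$ with one of the groups of Section \ref{sec:tori}. The data attached to $K'$ or $K_1$ are written $\bT',H',N',\dots$ or $\bT_1,H_1,N_1,\dots$. If a given subgroup $P$ is standard in $K'$, we choose the identification so that $P'=P$.

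\begin{proposition}\label{local}
Let $P$ be standard in $K\in\cK$. Put $P^+:=P$ for the first kind, and $P^+:=A\gen\theta$ for the second.
\begin{enumerate}
\item $N_G(P)$ is locally finite.
\item $P$ is standard in every $K'\in\cK$ which contains $P^+$.
\item If $K'\in\cK$ contains $N$, then $H\le H'$, $N'=H'N$, and each $P^{k_\alpha}$ is standard in $K'$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof for the first kind]
Let $C:=C_G(P)$.

\begin{claim}\label{abelian}
The finite subgroups of $C$ are abelian.
\end{claim}

Suppose otherwise. By (c), $\Phi=A_{n-1}$ with $n$ even, and $P$ is conjugate in some $K'\in\cK$ to a root hyperplane $V'_\alpha$. As $K'$ also contains the hyperplane $P'$, it contains $V'$. So there is a triple $(t,x,z)$ where
\[ t\in C\setminus P\text{ is an involution},\quad x\in C,\quad x^2\in P,\quad t^x=tz,\quad 1\ne z\in P. \]
We show that $z$ is the same for all such triples. Consider two of them, $(t_1,x_1,z_1)$ and $(t_2,x_2,z_2)$.

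Suppose first that $P\gen{t_1}=P\gen{t_2}$. This group and $x_1,x_2$ generate a finite group, which lies in a member of $\cK$. There $P\gen{t_1}$ is conjugate to $V$, and $x_1,x_2$ induce transvections with the same axis. So $z_1=z_2$ by (b).

In general, we may conjugate the second triple by an element of $\gen{t_1,t_2}$, and assume that $\gen{t_1,t_2}$ is a $2$-group. We may suppose that $P\gen{t_1}\ne P\gen{t_2}$. These are maximal elementary abelian subgroups of $G$, by (c). So $t_1$ and $t_2$ do not commute, and the central involution $z$ of $\gen{t_1,t_2}$ lies in $P\gen{t_1}\cap P\gen{t_2}=P$. Let $x\in\gen{t_1t_2}$ have order four. Then $(t_1,x,z)$ and $(t_2,x,z)$ are triples too, and the first case gives $z_1=z=z_2$.

It follows that $z$ is fixed by $N_G(P)$. This contradicts (a), and proves the claim.

\smallskip

Let $O_0:=1$, and let $O_{j+1}/O_j$ be generated by the involutions of $C/O_j$. If $O_j$ is an abelian $2$-group, then any two of these involutions generate a locally finite group over $O_j$. So $O_{j+1}$ is an abelian $2$-group, by Claim \ref{abelian}. The union $O$ of the $O_j$ contains every $2$-element of $C$. It is central in $C$, because each group $O\gen y$ is locally finite.

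Let $P^*:=\Omega_1(O)$. By (c), whenever $K'\in\cK$ contains $P^*$, this group is conjugate to $K'\cap V'$, which is $P'$ or $V'$. We then take $P^*=K'\cap V'$, so that $C_{K'}(P^*)=H'$. If $K'$ also contains $N_0$, then $N_0$ covers the Weyl group of $K'$ and $P$ is standard in $K'$, both by (a). So each $n_\alpha$ acts as a transvection on $P^*$, by (b).

The group $W=N_0/(N_0\cap P)$ acts on $Y:=C/O$, which has no involutions. Each element of $Y$ has a unique preimage of odd order.

\begin{claim}\label{lf}
$C$ is locally finite.
\end{claim}

We check the hypotheses of Proposition \ref{weyl}. Let $y\in C$ have odd order.

Suppose that $n_\alpha$ and $n_\gamma$ invert $y$, where $\alpha\perp\gamma$. Then $\gen{P^*,n_\alpha,n_\gamma,y}$ is finite, so lies in some $K'\in\cK$. There $y\in H'$, while $n_\alpha$ and $n_\gamma$ induce distinct commuting transvections on $P^*$. So they act on $\bT'$ as reflections in orthogonal roots. Hence $n_\gamma$ centralizes $[y,n_\alpha]=y^{-2}$, and $y=1$.

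Suppose instead that $N_0$ centralizes $y$. Then $\gen{P^*,N_0,y}$ lies in some $K'\in\cK$, and $y\in H'$ is fixed by the whole Weyl group. So every root is trivial on $y$. As $\bK'$ is adjoint, $y=1$.

Thus $[Y,W]$ is metabelian, and hence locally finite. Now let $y\in C$ be any element of odd order. The preimage in $C$ of $[Y,W]\gen{yO}$ is locally finite and $N_0$-invariant. So $\gen{P^*,N_0,y}$ again lies in some $K'\in\cK$. The odd part of $H'$ is generated by elements $\beta^\vee(\lambda^2)=[\beta^\vee(\lambda^{-1}),s_\beta]$. Hence $yO\in[Y,W]$. So $Y=[Y,W]$, which proves the claim, and also part (1).

\smallskip

For (2), suppose that $P\le K'$ is not standard. By (c), $P$ is a hyperplane in a conjugate of $V'$ lying in $K'$, and this conjugate is $P^*$. As $C_G(P^*)=C$ is locally finite, $N$ and $N_{K'}(P^*)$ lie in a common member of $\cK$. Both induce its whole Weyl group on $P^*$. So $N_{K'}(P^*)$ normalizes $P$, and $P$ is standard by (a), a contradiction.

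For (3), we have $H\le C_{K'}(P)=H'$, and $N$ covers the Weyl group of $K'$ by (a). The last assertion is (2), applied to $P^{k_\alpha}$.
\end{proof}

\begin{proof}[Proof for the second kind]
By Fact \ref{rank} and (d), $P\gen\theta$ is its own centralizer in each member of $\cK$ containing it, and hence in $G$. So the involution $\theta P$ has a finite centralizer in $N_G(P)/P$. Part (1) follows from Fact \ref{shunkov}.

Let $K'$ contain $A\gen\theta$. For $a\in A$ and $v\in P$ we have $(\theta v)^a=\theta va^2$. So each element of $\theta P$ has at least $m_0$ conjugates in this coset. By Fact \ref{rank} and (e), applied in $\bK'$, all elements of $\theta P$ are Chevalley involutions of $\bK'$.

The Brauer character of the Lie algebra of $\bK'$ has average $0$ on $P\gen\theta$, and value $-\ell$ on $\theta P$. So its average on $P$ is $\ell$. Thus $\mathbf S:=C_{\bK'}(P)^\circ$ is a reductive group of dimension $\ell$. As $\theta$ acts as $-1$ on its Lie algebra, $\mathbf S$ is a maximal torus, and $P=\mathbf S[2]$.

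By (d), the elements of order four in $A$ lie in $\mathbf S$. They generate $A$, so $A\le\mathbf S$. Again by (d), $C_{\bK'}(A)=\mathbf S$. Now $\sigma'$ acts on $\mathbf S$ as $\eps'q'w$ for some $w\in W$, where $\eps'q'\equiv1\pmod4$. Since $\sigma'$ fixes $A$ pointwise, $w=1$. So we may take $\bT'=\mathbf S$, which proves (2).

Suppose now that $N\le K'$. Then $N\cap\bT'=C_N(A)=H$, so $H\le H'$ and $N'=H'N$. The group $A$ is $W$-invariant of index at most two in $\bT'[4]$. It therefore contains $\beta^\vee(\sqrt{-1})$ for every root $\beta$ of $\bK'$. As $[A,n_\alpha]$ is cyclic, (f) shows that $n_\alpha$ acts on $\bT'$ as a reflection $s_\beta$. Comparing the actions on $P$, we find that $V_\alpha=V'_\beta$ and $z_\alpha=z'_\beta$.

Write $n_\alpha=n'_\beta t$ with $t\in H'$, and $t=\beta^\vee(\lambda)c_0$ with $\beta(c_0)=1$. The equation $n_\alpha^2=(n'_\beta)^2$ gives $c_0^2=1$. So $c_0\in V_\alpha$, and $u:=n_\alpha c_0$ is an element of order four in $J'_\beta$.

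Recall that $P^{k_\alpha}=V_\alpha\gen{n_\alpha c}=V_\alpha\gen{uc}$. The element $c\in A$ commutes with $n_\alpha$, so $\beta(c)=1$. Hence $V_\alpha$ and $c$ centralize $J'_\beta$. Conjugating $u$ into $\bT'$ inside $J'_\beta$, we carry $P^{k_\alpha}$ onto an elementary abelian subgroup of $\bT'$ of rank $\ell$. This subgroup is $P$.
\end{proof}

\section{Leaves}

We keep Hypothesis \ref{hyp}. The plan of gluing finite simple subgroups along local subgroups which generate them is taken from the earlier work on this problem, such as \cite{RF,LMB}.

\begin{proposition}\label{directed}
Let $P$ be standard in some member of $\cK$. Then any two members of $\cK$ in which $P$ is standard lie in a third.
\end{proposition}

\begin{proof}
Let $\cK_P$ be the set of these members. Call $K\in\cK_P$ \emph{large} if $q-\eps>4$. We first show that
\[ \text{if $K$ is large and $N\le K'\in\cK$, then $K\le K'$ and $K'$ is large.} \tag{$\star$} \]

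Any $g\in N_G(P)$ lies, together with $N$, in some $K''\in\cK$. Then $g\in H''N$ with $H\le H''$, by Proposition \ref{local}. So $H$ is normal in $N_G(P)$.

By Proposition \ref{local}(3), $P^{k_\alpha}=P^{k'}$ for some $k'\in K'$. As $k_\alpha k'^{-1}$ normalizes $P$, we have $H^{k_\alpha}=H^{k'}\le K'$. The cyclic group $(H\cap J_\alpha)^{k_\alpha}$ has order $q-\eps>4$, so it does not lie in $N$. Thus $K\le K'$ by Lemma \ref{generation}. Finally $K'$ is large because $H\le H'$.

Next we find a subgroup $L$ which contains $N_G(P)$ and is a directed union of members of $\cK_P$. If there are large members, let $L$ be their union. This works by $(\star)$, as $N_G(P)$ is locally finite. If there are none, then the finite subgroups of $N_G(P)$ have bounded order. So $N_G(P)$ is finite, and we let $L$ be a member of $\cK$ containing it.

Now let $K\in\cK_P$ be arbitrary. Its subgroup $N$ lies in a member $K'$ of $\cK_P$ contained in $L$. As before $P^{k_\alpha}=P^{k'}$ with $k'\in K'$, and so $k_\alpha\in N_G(P)k'\subseteq L$. Lemma \ref{generation} gives $K\le L$.
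\end{proof}

So for $K\in\cK$, the union of all finite subgroups of $G$ containing $K$ is a locally finite group. We call it the \emph{leaf} of $K$. Each member of $\cK$ lies in exactly one leaf, and two members with a common standard subgroup have the same leaf. The structure of a leaf is given by the following.

\begin{fact}[\cite{HS,Th}]\label{limit}
A directed union of finite simple groups of one Lie type is a simple group of that type over a locally finite field.
\end{fact}

This applies because, in a directed family, either the twisted or the untwisted members are cofinal. The field has odd characteristic, as the $2$-rank is bounded.

Call a finite $2$-subgroup of $G$ \emph{shared} if it lies in two distinct leaves. Subgroups of shared groups are shared. By Proposition \ref{local}(2), no group $P^+$ is shared. In particular, no Sylow $2$-subgroup of a member of $\cK$ is shared.

\begin{lemma}\label{link}
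Let $D$ be a finite $2$-subgroup of distinct leaves $L_1$ and $L_2$. Suppose that $t_i\in N_{L_i}(D)$ has order two modulo $D$, for $i=1,2$. Then $D\gen{t_1}$ or $D\gen{t_2}$ is shared.
\end{lemma}

\begin{proof}
The group $D\gen{t_1,t_2}$ is dihedral modulo $D$. So it is finite, and lies in a leaf. This leaf differs from $L_1$ or from $L_2$.
\end{proof}

To steer these extensions we need two remarks about tori. Let $e$ be the square of the $2$-part of $|W|$. For an abelian group $B$, write $B^e$ for its subgroup of $e$-th powers.

\begin{lemma}\label{toral}
Let $B\gen x$ be a finite abelian $2$-subgroup of $\bK$. Then $B^e\gen x$ lies in a torus.
\end{lemma}

\begin{proof}
Let $\mathbf C:=C_\bK(x)^\circ$. The component group of $C_\bK(x)$ is a section of $W$, so $B/(B\cap\mathbf C)$ has exponent dividing $|W|$. The abelian group $B\cap\mathbf C$ normalizes a maximal torus of $\mathbf C$, by \cite[II.5.16]{SS}. This torus contains $B^e$, and also the central element $x$.
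\end{proof}

\begin{lemma}\label{split}
Let $L$ be a leaf whose finite $2$-subgroups have unbounded order, viewed inside its adjoint algebraic group $\mathbf L$. Let $D\le L$ be a finite $2$-group lying in a torus of $\mathbf L$. Then $D$ lies in a maximal torus all of whose $2$-elements belong to $L$.
\end{lemma}

\begin{proof}
Let $Q$ be the field of $L$. If $Q$ had a quadratic extension, the $2$-part of $q^2-1$ would be bounded as $\mathbb F_q$ ranges over its finite subfields. So $Q$ has none. Hence $L$ is untwisted, $Q$ contains all roots of unity of $2$-power order, and $L$ has odd index in $\mathbf L(Q)$. It is therefore enough to put $D$ in a $Q$-split maximal torus.

Choose $g\in\mathbf L$ with $D^g$ in the diagonal torus. Let $\tau$ be the Frobenius map of a finite subfield of $Q$ over which the elements of $D$ and $D^g$ are rational. Then $g^{-1}\tau(g)$ lies in $\mathbf C:=C_{\mathbf L}(D^g)$.

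The group $\mathbf C/\mathbf C^\circ$ is a $2$-group, by \cite[II.4]{SS} and induction on $|D|$. It is a section of $W$, so $\tau$ acts trivially on it. After replacing $\tau$ by a suitable power $\tau^{2^r}$, which again belongs to a subfield of $Q$, we have $g^{-1}\tau(g)\in\mathbf C^\circ$. By Lang's theorem we may then take $g$ to be fixed by $\tau$.
\end{proof}

We can now prove the Theorem.

\begin{theorem}
Under Hypothesis \ref{hyp}, there is only one leaf, and it is $G$.
\end{theorem}

\begin{proof}
Every element of $G$ lies in a leaf. So suppose, towards a contradiction, that there are at least two leaves. Then the trivial group is shared.

\begin{claim}\label{unbounded}
In every leaf, the finite $2$-subgroups have unbounded order.
\end{claim}

Suppose that a leaf $L$ has a finite $2$-subgroup $S$ of maximal order. Then $S$ is a Sylow $2$-subgroup of a member of $\cK$, so it is not shared. Hence every finite subgroup of $G$ containing $S$ lies in $L$. By Lemma \ref{sylow}, all finite $2$-subgroups of $G$ have order at most $|S|$.

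Let $D$ be a shared group of maximal order, lying in the leaves $L_1\ne L_2$. By Lemma \ref{link}, $D$ is maximal among the finite $2$-subgroups of one of them. So it is a Sylow $2$-subgroup of a member of $\cK$, and is not shared. This proves the claim.

\begin{claim}\label{deep}
For each $j\le\ell$ and each $m$, there is a shared subgroup isomorphic to $(\mathbb Z/2^m)^j$.
\end{claim}

We use induction on $j$, the case $j=0$ being clear. Let $j<\ell$. Consider a group $B\times\gen x$ shared by leaves $L_1\ne L_2$, where $B$ is homocyclic of rank $j$ and $x$ may be trivial.

By Claim \ref{unbounded} and Lemmas \ref{toral} and \ref{split}, the group $B^e\times\gen x$ lies in a divisible abelian $2$-subgroup of $L_i$ of rank $\ell$. In that subgroup choose $t_i$ as follows. If $x\ne1$, let $t_i$ be a square root of $x$. If $x=1$, let $t_i$ be an involution outside $B^e$. By Lemma \ref{link}, one of the groups $B^e\times\gen{t_i}$ is shared.

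So we can double the order of the cyclic factor, at the cost of replacing $B$ by $B^e$. Start with $x=1$ and with $B$ of exponent $2^me^m$, and do this $m$ times. The result is a shared copy of $(\mathbb Z/2^m)^{j+1}$, which proves the claim.

\smallskip

Now take a shared group $D\cong(\mathbb Z/4e)^\ell$, and let $K\in\cK$ be any member containing it. By Lemma \ref{toral}, $D^e=\mathbf S[4]$ for a maximal torus $\mathbf S$ of $\bK$. This torus is $C_\bK(D^e)^\circ$, so it is $\sigma$-stable.

The map $\sigma$ acts on the cocharacters of $\mathbf S$ as $\eps qw$ with $w\in W$, and it fixes $\mathbf S[4]$ pointwise. So $w\equiv\pm1\pmod4$, and hence $w=\pm1$. The value $-1$ is impossible: for the first kind $-1\notin W$, and for the second kind $\eps q\equiv1\pmod 4$. So $\mathbf S$ is $K$-conjugate to $\bT$.

For the first kind, $D$ therefore contains a standard subgroup of $K$, and these are not shared. For the second kind, $\Omega_1(D)$ is standard in every member of $\cK$ containing $D$, so all these members have the same leaf. In either case $D$ is not shared, a contradiction.
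\end{proof}

The Theorem and its Corollary now follow from Fact \ref{limit}.

\smallskip

In type $D_\ell$ the elementary abelian $2$-subgroups of maximal rank are far larger than the $2$-torsion of a torus, and our proof of Proposition \ref{local} does not apply. We expect this to be a defect of the method only.

\begin{conjecture}
The Theorem holds for every irreducible root system.
\end{conjecture}

\end{document}
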